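\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\ka{\kappa}
\newcommand\kae{\kappa_{\mathrm e}}
\newcommand\la{\lambda}
\newcommand\sss{\mathcal S}
\newcommand\F{\mathcal F}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\bp{\mathfrak X}
\newcommand\dd{\,d}
\newcommand\Po{\operatorname{Po}}
\newcommand\op{o_{\mathrm p}}
\newcommand\one{\mathbf 1}
\newcommand\nc{\nleftrightarrow}

\begin{document}
\title{A short proof of the giant component theorem\\ for sparse random graphs with clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Janson and Riordan introduced a model of sparse random graphs built
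from conditionally independent copies of small graphs. They showed that, for every
irreducible, integrable kernel family, the proportion of vertices in the largest
component converges to the survival probability of a multi-type branching process.
We give a short, self-contained proof of this theorem in full generality. The main
idea is to sprinkle very lightly: to join up components of size at least $k$, we set
aside only $O(n/k)$ hyperedges. An elementary argument shows that this does no
damage, so no continuity of the survival probability is needed. The proof also uses
no truncation of the kernels, no operator theory and no cut metric. Separately, we
give a short derivation of the criterion for the survival probability to be positive.
\end{abstract}

\section{Introduction and results}

In~\cite{clustering}, Bollob\'as, Janson and Riordan extended their inhomogeneous
random graph model~\cite{BJR} so as to produce sparse graphs with many triangles and
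other short cycles. Their main theorem identifies the size of the giant component,
assuming only that the kernels defining the model are integrable and do not split the
graph into two parts. Its proof rests on a detailed study of a non-linear functional
equation, and on results from the theory of dense graph limits. Our aim is to give a
proof that needs neither. It consists of four lemmas, and uses nothing deeper than
Jensen's inequality, dominated convergence and basic properties of Poisson processes.

We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$, and $C_i(G)$ for the number
of vertices in the $i$th largest component of $G$. Unspecified limits are as
$n\to\infty$. The abbreviation \emph{whp} means with probability tending to $1$, and
$X_n=\op(n)$ means that $X_n/n\to0$ in probability.

\subsection{The model}

Fix a probability space $(\sss,\mu)$ of \emph{types}. All sets and functions on
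powers of $\sss$ are taken to be measurable, and integrals are with respect to the
corresponding powers of $\mu$. Let $\F$ contain one copy $F$, with vertex set
$[|F|]$, of each finite connected graph with at least two vertices. A \emph{kernel
family} $\ka'=(\ka'_F)_{F\in\F}$ consists of functions
$\ka'_F:\sss^{|F|}\to[0,\infty)$. It is \emph{integrable} if
$\sum_F|F|\int\ka'_F<\infty$.

To construct the random graph $G(n,\ka')$ on $[n]$, give the vertices independent
types $x_1,\dots,x_n$ with law $\mu$. Then, independently for each $F\in\F$ and each
tuple $(v_1,\dots,v_r)$ of $r=|F|$ distinct vertices, place a copy of $F$, called an
\emph{atom}, on this tuple with probability $p\wedge1$, where
\begin{equation}\label{pdef}
 p=\ka'_F(x_{v_1},\dots,x_{v_r})/n^{r-1}.
\end{equation}
The graph $G(n,\ka')$ is the union of the atoms.

Only the vertex sets of the atoms affect the components. Accordingly, we associate to
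$\ka'$ the \emph{hyperkernel} $\ka=(\ka_r)_{r\ge2}$ made up of the symmetric functions
\begin{equation}\label{hk}
 \ka_r(y_1,\dots,y_r)=\frac1{r!}\sum_{F:\,|F|=r}\ \sum_{\pi\in\mathfrak S_r}
 \ka'_F(y_{\pi(1)},\dots,y_{\pi(r)}).
\end{equation}
In these terms, integrability says that $\sum_r r\int\ka_r<\infty$. The \emph{edge
kernel} of $\ka$ is the symmetric, possibly infinite, function
\begin{equation}\label{kae}
 \kae(x,y)=\sum_{r\ge2}r(r-1)\int_{\sss^{r-2}}\ka_r(x,y,\cdot).
\end{equation}
We call $\ka$ and $\ka'$ \emph{irreducible} if, for $A\subseteq\sss$,
\begin{equation}\label{irr}
 \mu(A)>0\ \text{ and }\ \kae=0\text{ a.e.\ on }(\sss\setminus A)\times A
 \quad\Longrightarrow\quad \mu(A)=1.
\end{equation}
(For $\ka'$, the definition in~\cite{clustering} uses a kernel that counts only
adjacent pairs of vertices of each atom. That kernel is at most $\kae$, so its
irreducibility implies~\eqref{irr}. The two conditions are in fact equivalent.)

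\subsection{A branching process}

Let $\ka$ be an integrable hyperkernel. In the branching process $\bp$, a particle of
type $x$ has \emph{child cliques} given by a Poisson process on
$\bigcup_{r\ge2}\sss^{r-1}$, whose intensity on $\sss^{r-1}$ has density
$r\ka_r(x,\cdot)$. Each child clique $(y_2,\dots,y_r)$ contributes $r-1$ children,
with types $y_2,\dots,y_r$. Particles reproduce independently, and the process starts
from one \emph{root} whose type has law $\mu$. We write $\bp(x)$ for the process
whose root has type $x$.

The mean number of child cliques of a particle of type $x$ is
\[
 \la(x)=\sum_{r\ge2}r\int_{\sss^{r-1}}\ka_r(x,\cdot).
\]
Since $\int\la<\infty$, after changing the kernels on null sets we may assume, as
in~\cite{clustering}, that $\la$ is finite everywhere. Each generation is then
finite, so $\bp$ survives if and only if its total size $|\bp|$ is infinite. Set
\[
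 \rho_\ka(x)=\Pr(|\bp(x)|=\infty)\qquad\text{and}\qquad
 \rho(\ka)=\Pr(|\bp|=\infty)=\int\rho_\ka .
\]

\subsection{Main results}

The following is the main result of~\cite{clustering}, where it is Theorem~1.5.

\begin{theorem}\label{th1}
If $\ka'$ is an irreducible, integrable kernel family with hyperkernel $\ka$, then
\[
 C_1(G(n,\ka'))=\rho(\ka)n+\op(n)\qquad\text{and}\qquad C_2(G(n,\ka'))=\op(n).
\]
\end{theorem}

To locate the phase transition one needs to know when $\rho(\ka)>0$. For
$f:\sss\to[0,1]$, let
\[
 Sf(x)=\sum_{r\ge2}\int_{\sss^{r-1}}r\ka_r(x,y_2,\dots,y_r)
 \Bigl(1-\prod_{i=2}^r(1-f(y_i))\Bigr)\dd\mu(y_2)\cdots\dd\mu(y_r).
\]
Let $T$ be the integral operator with kernel $\kae$, and let $\|T\|\le\infty$ be its
norm on $L^2(\mu)$. The next result is Theorem~1.7 of~\cite{clustering}.

\begin{theorem}\label{th2}
For an integrable hyperkernel $\ka$, we have $\rho(\ka)>0$ exactly when $\|T\|>1$. In
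this case, if $\ka$ is irreducible, then $\rho_\ka>0$ a.e., and $\rho_\ka$ is the only
non-zero function $f:\sss\to[0,1]$ satisfying
\begin{equation}\label{fS}
 f=1-e^{-Sf}.
\end{equation}
\end{theorem}

In~\cite{clustering}, Theorem~\ref{th2} is an ingredient in the proof of
Theorem~\ref{th1}. Our proof of Theorem~\ref{th1} makes no use of it. We include a
short proof so that the account of the phase transition is complete.

\subsection{Relationship to earlier work}

The proof of Theorem~\ref{th1} in~\cite{clustering} follows the sprinkling method of
Erd\H os and R\'enyi~\cite{ER}: a fixed proportion $\delta$ of the atoms is set
aside, and later used to join up the large components formed by the others. One must
then show that $\rho((1-\delta)\ka)\to\rho(\ka)$ as $\delta\to0$, and this is deduced
from the analysis of~\eqref{fS}. One must also show that the sprinkled atoms connect
any two large sets of vertices, with exponentially small failure probability. This is
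done by passing to a graph with independent edges, and applying a sampling theorem
for the cut metric from~\cite{BCLSV} and a connection lemma from~\cite{BBCR}. A more
general theorem was later proved in~\cite{cutbr}, again using the theory of the
branching process, the cut metric and a connection lemma.

We avoid both steps by setting aside only about $an/k$ hyperedges, where $a$ is a
large constant and a component counts as large if it has at least $k$ vertices. This
is few enough: a component with fewer than $k$ vertices is missed by all of them with
probability at least $e^{-a}$. So if their removal created many components of
intermediate size, then the original graph would have many such components too, which
the local limit forbids. It is also enough: there are at most $n/k$ large components,
so only a proportion $O(1/a)$ of the sprinkled hyperedges can be essential for
joining them. It follows that a typical potential hyperedge does not meet two
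different large components (Lemma~\ref{Lsprinkle}). Irreducibility is then needed
only for a qualitative statement about an infinite sample of types
(Lemma~\ref{Lsample}).

We have not seen this argument elsewhere, but it has close relatives. The conclusion
of Lemma~\ref{Lsprinkle} is a `two-arm' estimate, of the kind obtained in percolation
theory from fluctuation bounds by Aizenman, Kesten and Newman~\cite{AKN} and
Hutchcroft~\cite{Hutchcroft}. Alon, Benjamini and Stacey~\cite{ABS} proved uniqueness
of the giant component in expanders by bounding the number of edges that join large
components, and our counting step is in the spirit of Burton and Keane~\cite{BK}. See
Cerf~\cite{Cerf} for a recent approach to uniqueness of the giant that bypasses
sprinkling. The last step of our proof, from the connectivity of two typical vertices
to the size of the giant, is van der Hofstad's criterion~\cite{Hofstad}; we include
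the short argument. Lemma~\ref{Lsample} is a variant of the known fact that a
connected graph limit generates a connected infinite random graph; see
Janson~\cite{Janson}. Finally, the local limit itself is from~\cite{clustering},
although our proof of it, a one-sided comparison of densities as in Scheff\'e's
lemma, is different and requires no truncation.

\medskip
In Section~\ref{sec_loc} we pass to a Poisson hypergraph and compare it with the
branching process. In Section~\ref{sec_giant} we prove Theorem~\ref{th1}.
Section~\ref{sec_bp} contains the proof of Theorem~\ref{th2}.

\section{Local coupling}\label{sec_loc}

Throughout this section and the next, $\ka'$ is an integrable kernel family with
hyperkernel $\ka$, and $G=G(n,\ka')$. For a set $e$ of vertices, write
$x_e=(x_v)_{v\in e}$. Let $H$ be the random multi-hypergraph on $[n]$ in which, given
the types, each set $e$ of $r\ge2$ vertices appears independently a Poisson number of
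times, with mean
\[
 \nu_e=r!\,\ka_r(x_e)/n^{r-1}.
\]
We write $C(v)$ for the vertex set of the component of $v$ in $H$, and $u\nc v$ if
$C(u)\ne C(v)$. Note that the model is symmetric under permutations of $[n]$.

\begin{lemma}\label{LPo}
One can couple $G$, $H$ and a set $W\subseteq[n]$ with $\E|W|=o(n)$ so that every
component of $H$ lies within a component of $G$, and every component of $H$ disjoint
from $W$ is a component of $G$.
\end{lemma}

\begin{proof}
Take $\Po(p)$ copies of each potential atom, independently given the types, with $p$
as in~\eqref{pdef}. By~\eqref{hk}, their vertex sets form a copy of $H$. As atoms are
connected, their union has the same components as $H$. Since
\[
 0\le(p\wedge1)-(1-e^{-p})\le p\,(p\wedge1),
\]
we can obtain $G$ by adding further atoms, each with probability at most
$p\,(p\wedge1)$. Let $W$ be the set of vertices of these further atoms. Then
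\[
 \E|W|\le n\sum_F|F|\int\ka'_F\cdot\bigl((\ka'_F/n)\wedge1\bigr)=o(n)
\]
by dominated convergence.
\end{proof}

Let $\bp_1,\bp_2,\dots$ be independent copies of $\bp$, and let $y_i$ be the type of
the root of $\bp_i$.

\begin{lemma}\label{Lloc}
For fixed $m,k\ge1$, the total variation distance between
\[
 \bigl(x_i,\,|C(i)|\wedge k\bigr)_{i\le m}\qquad\text{and}\qquad
 \bigl(y_i,\,|\bp_i|\wedge k\bigr)_{i\le m}
\]
tends to $0$.
\end{lemma}

\begin{proof}
Let $\cN$ consist of the vertices $1,\dots,m$ and all hyperedges of $H$ containing a
vertex at distance less than $k$ from $[m]$. Let $\cB$ consist of generations
$0,\dots,k$ of $\bp_1,\dots,\bp_m$, where each child clique forms a hyperedge together
with its parent. In both cases we record the types. Label the root of $\bp_i$ by $i$,
and the other particles by independent uniform elements of $[n]$. As $\cB$ is finite,
whp the labels are distinct. The two sequences in the lemma are then the same
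function of $\cN$ and of $\cB$, so it suffices to compare $\cN$ with $\cB$.

Let $B$ be a possible value of $\cB$, with distinct labels and with the types
forgotten. Let $U\subseteq[n]$ be its vertex set, and $I\subseteq U$ the set of
vertices in generations before $k$. The child cliques of $u\in I$ form a Poisson
process of total intensity $\la(x_u)$. Those that form a given $r$-set $e$ with $u$
have intensity $(r-1)!\,n^{-(r-1)}\,r\ka_r(x_e)=\nu_e$. Hence the event that $\cB$
equals $B$, with types $x_U$, has density
\begin{equation}\label{dB}
 \exp\Bigl(-\sum_{u\in I}\la(x_u)\Bigr)\prod_{e\in B}\nu_e
\end{equation}
with respect to $\mu^U$. On the other hand, $\cN$ equals $B$ exactly when each
$e\in B$ appears once in $H$ and no other hyperedge meets $I$. The corresponding
density for $\cN$ is therefore
\begin{equation}\label{dN}
 \E\bigl(e^{-Z}\mid x_U\bigr)\prod_{e\in B}\nu_e,\qquad\text{where }
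 Z=\sum_{e\cap I\ne\emptyset}\nu_e .
\end{equation}
For $u\in I$, the sets $e$ with $e\cap U=\{u\}$ contribute at most $\la(x_u)$ to
$\E(Z\mid x_U)$, since $\binom{n-|U|}{r-1}r!/n^{r-1}\le r$. The remaining sets
contribute at most
\[
 R(x_U)=\E\Bigl(\sum_{|e\cap U|\ge2}\nu_e\Bigm|x_U\Bigr).
\]
By Jensen's inequality, \eqref{dN} is thus at least $e^{-R(x_U)}$ times~\eqref{dB}.
Integrating, and summing over $B$, we see that the total variation distance between
$\cN$ and $\cB$ is at most
\[
 1-\E\bigl(e^{-R}\,\one\{\text{the labels are distinct}\}\bigr),
\]
where $R$ is evaluated at the types of the particles of $\cB$.

It remains to show that $R\to0$ in probability. The symmetric function $R=R_{n,j}$
depends only on $n$ and $j=|U|$. For fixed $j$,
\[
 \int_{\sss^j}R_{n,j}\le j^2\sum_{r=2}^n\binom{n-2}{r-2}\frac{r!}{n^{r-1}}\int\ka_r
 \le j^2\sum_{r=2}^n\frac{r-1}{n}\,r\int\ka_r\to0
\]
by dominated convergence. This suffices: the law of the unlabelled $\cB$ does not
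depend on $n$, and given that $\cB$ has $j$ particles, their types have a density with
respect to $\mu^j$.
\end{proof}

From now on, let $k=k(n)$ tend to infinity so slowly that the distance in
Lemma~\ref{Lloc}, with $m=k$, still tends to $0$, and that $k(1+\E|W|)=o(n)$. Call a
vertex $v$ \emph{large} if $|C(v)|\ge k$, and let $N$ be the number of large vertices.
Since $\Pr(\sqrt k\le|\bp|<\infty)\to0$, we have
\begin{equation}\label{gap}
 \Pr\bigl(\sqrt k\le|C(1)|<k\bigr)\to0
\end{equation}
and, for each fixed $m$,
\begin{equation}\label{tv}
 \bigl(x_i,\one\{i\text{ is large}\}\bigr)_{i\le m}\to
 \bigl(y_i,\one\{|\bp_i|=\infty\}\bigr)_{i\le m}\quad\text{in total variation.}
\end{equation}
Taking $m=2$ gives $\E N/n\to\rho(\ka)$ and $\E N^2/n^2\to\rho(\ka)^2$, so
\begin{equation}\label{N}
 N=\rho(\ka)n+\op(n).
\end{equation}

\section{The giant component}\label{sec_giant}

We must show that almost all large vertices lie in one component. We start with pairs
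of vertices that lie in a common potential hyperedge. The next lemma is the key step.

\begin{lemma}\label{Lsprinkle}
For each fixed $r\ge2$,
\[
 \Pr\bigl(\ka_r(x_1,\dots,x_r)>0,\ \text{$1$ and $2$ are large},\ 1\nc2\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Fix $a>0$, and set
\[
 q=\frac{a}{k\binom{n-1}{r-1}}.
\]
Call an $r$-set $e$ \emph{eligible} if $\nu_e\ge q$. Since $qn^{r-1}\to0$,
\begin{equation}\label{s0}
 \Pr\bigl(\ka_r(x_1,\dots,x_r)>0\text{ but $[r]$ is not eligible}\bigr)\to0 .
\end{equation}
Given the types, write $H$ as the union of two independent Poisson hypergraphs $H'$
and $H''$, where $H''$ consists of $\Po(q)$ copies of each eligible $r$-set. Let $L$
be the set of vertices in components of $H'$ with at least $k$ vertices.

First we show that little is lost by removing $H''$. Let $s$ be the size of the
component of vertex $1$ in $H'$. This component meets at most $s\binom{n-1}{r-1}$ sets
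of size $r$. So, given the types and $H'$, with probability at least $e^{-as/k}$ it
meets no hyperedge of $H''$, in which case $|C(1)|=s$. It follows that
\begin{align*}
 \Pr\bigl(s<\sqrt k\text{ and $1$ is large}\bigr)&\le a/\sqrt k,\\
 e^{-a}\,\Pr\bigl(\sqrt k\le s<k\bigr)&\le\Pr\bigl(\sqrt k\le|C(1)|<k\bigr).
\end{align*}
By~\eqref{gap}, we conclude that
\begin{equation}\label{s1}
 \Pr(1\text{ is large but }1\notin L)\to0 .
\end{equation}

Next we count. For an $r$-set $e$, let $M_e$ be its multiplicity in $H''$. Let $\cD_e$
be the event that $e$ is eligible and contains two vertices of $L$ that are not
connected in $H$ once these $M_e$ copies of $e$ are deleted. Call $e$
\emph{essential} if $\cD_e$ holds and $M_e=1$. If we add the hyperedges of $H''$ to
$H'$ one at a time, then the number of components meeting $L$ starts at $n/k$ or less,
never increases, and drops whenever an essential hyperedge is added. Hence at most
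$n/k$ sets are essential.

Let $\cA_e=\cD_e\cap\{M_e=0\}$. This is the event that $e$ is eligible and contains
two vertices of $L$ in different components of $H$. Given the types, $M_e$ is
independent of $\cD_e$. Since $\Pr(\Po(q)=1)=q\,\Pr(\Po(q)=0)$, the probability that
$e$ is essential is $q\,\Pr(\cA_e)$. By symmetry, $\binom nr q\,\Pr(\cA_{[r]})\le n/k$,
that is,
\begin{equation}\label{s2}
 \Pr(\cA_{[r]})\le r/a .
\end{equation}

By \eqref{s0}, \eqref{s1} (for vertices $1$ and $2$) and \eqref{s2}, the probability
in the lemma is at most $r/a+o(1)$. As $a$ was arbitrary, the result follows.
\end{proof}

To pass to arbitrary pairs of large vertices we link them through a bounded number of
others. For $m\le\infty$, define a graph $\Gamma_m$ from the right-hand side
of~\eqref{tv} as follows. Its vertices are the indices $i\le m$ with
$|\bp_i|=\infty$. Two of them are adjacent if they lie in a finite set $e$ of indices,
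all at most $m$, with $\ka_{|e|}(y_e)>0$. The other members of $e$ need not be
vertices of $\Gamma_m$.

\begin{lemma}\label{Lsample}
If $\ka$ is irreducible and $\rho(\ka)>0$, then $\Gamma_\infty$ is almost surely
connected.
\end{lemma}

\begin{proof}
Write $x\sim y$ if $\kae(x,y)>0$. Almost surely, any two vertices $i,j$ of
$\Gamma_\infty$ with $y_i\sim y_j$ are adjacent. Indeed, for some $r$ the function
$\ka_r(y_i,y_j,\cdot)$ is positive on a set of positive measure, and there are
infinitely many disjoint $(r-2)$-tuples of other indices to try.

A particle of type $x$ has on average $\int_A\kae(x,\cdot)$ children with types in a
set $A$. If $\rho_\ka(x)=0$, then almost surely it has no child with type in
$\{\rho_\ka>0\}$. Applying~\eqref{irr} to this set, we see that $\rho_\ka>0$ a.e. The
types $z_0,z_1,\dots$ of the successive vertices of $\Gamma_\infty$ are independent
with density $\rho_\ka/\rho(\ka)$, so their law has the same null sets as $\mu$.

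Condition on $z_0$, and set
\[
 A_1=\{x:x\sim z_0\},\qquad
 A_{t+1}=\bigl\{x:\mu\{y\in A_t:y\sim x\}>0\bigr\},\qquad A=\bigcup_{t\ge1}A_t .
\]
As $\rho_\ka(z_0)>0$, we have $\mu(A_1)>0$. By construction, $\kae=0$ a.e.\ on
$(\sss\setminus A)\times A$, so $\mu(A)=1$ by~\eqref{irr}. Thus, almost surely, each
$z_i$ with $i\ge1$ lies in some $A_t$. Also, almost surely, whenever
$z_i\in A_{t+1}$ there is another $z_j\in A_t$ with $z_j\sim z_i$. By induction on
$t$, every vertex of $\Gamma_\infty$ is connected to the first one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
In the coupling of Lemma~\ref{LPo}, a vertex in a component of $G$ of size at least
$k$ is either large, or lies in a component of $H$ that has size less than $k$ and
meets $W$. By~\eqref{N} and the choice of $k$,
\[
 C_1(G)+C_2(G)\le N+k|W|+2k=\rho(\ka)n+\op(n).
\]
Since $C_1(G)\ge C_1(H)$, it remains to show that $C_1(H)\ge\rho(\ka)n-\op(n)$. We may
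assume that $\rho(\ka)>0$.

Fix $m\ge2$, and define a graph $\Gamma_{m,n}$ on the large vertices in $[m]$ by the
same rule as $\Gamma_m$, using the types $x_1,\dots,x_m$. By Lemma~\ref{Lsprinkle},
symmetry, and a union bound over the finitely many choices of
$\{i,j\}\subseteq e\subseteq[m]$, whp every edge of $\Gamma_{m,n}$ has both ends in the
same component of $H$. By~\eqref{tv}, $\Gamma_{m,n}$ converges in distribution to
$\Gamma_m$. Hence
\begin{multline*}
 \limsup_{n\to\infty}\Pr(\text{$1$ and $2$ are large},\ 1\nc2)\\
 \le\Pr(\text{$1$ and $2$ are vertices of $\Gamma_m$ in different components}).
\end{multline*}
As $m\to\infty$, the graphs $\Gamma_m$ increase to $\Gamma_\infty$, so the right-hand
side tends to $0$ by Lemma~\ref{Lsample}. The left-hand side is therefore $0$.

Each large vertex is disconnected in $H$ from at least $N-C_1(H)$ large vertices, so
\[
 \E\bigl[N\,(N-C_1(H))\bigr]\le n^2\,\Pr(\text{$1$ and $2$ are large},\ 1\nc2)=o(n^2).
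\]
The variable $N(N-C_1(H))$ is non-negative, and $N/n\to\rho(\ka)>0$ in probability.
Thus $C_1(H)=N-\op(n)=\rho(\ka)n+\op(n)$.
\end{proof}

\begin{remark}
The proof also covers the Poisson version of $G(n,\ka')$, for which
$W=\emptyset$. It does use the fact that the types are independent and identically
distributed, as they are in Theorem~\ref{th1}. We do not claim to recover the results
of~\cite{BJR,cutbr} for more general vertex types, or the exponential tail bounds
of~\cite{cutbr}.
\end{remark}

\section{Analysis of the branching process}\label{sec_bp}

Theorem~\ref{th1} is now proved, and we turn to Theorem~\ref{th2}. If each child of a
particle of type $x$ is marked independently, with probability $f(y)$ when its type
is $y$, then the probability that some child is marked is $1-e^{-Sf(x)}$. So iterating
the monotone map $f\mapsto1-e^{-Sf}$, starting from $f=1$, gives the probabilities of
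surviving for $1,2,\dots$ generations. Since $Sf\le\la<\infty$, dominated convergence
shows that their limit $\rho_\ka$ solves~\eqref{fS}. By monotonicity it is the largest
solution, and $\rho_\ka\le1-e^{-\la}<1$.

Both parts of Theorem~\ref{th2} will follow by linearizing $S$. For $f:\sss\to[0,1]$,
let $T_f$ be the integral operator with the symmetric kernel
\[
 \ka^f(x,y)=\sum_{r\ge2}r(r-1)\int_{\sss^{r-2}}\ka_r(x,y,y_3,\dots,y_r)
 \prod_{i=3}^r(1-f(y_i))\dd\mu(y_3)\cdots\dd\mu(y_r),
\]
so that $T_0=T$. For $0\le f\le g\le1$ we have
\begin{equation}\label{lin}
 T_ff\le Sf\qquad\text{and}\qquad Sg-Sf\le T_f(g-f).
\end{equation}
These follow by integrating two inequalities for numbers $0\le f_i\le g_i\le1$:
\begin{gather*}
 \sum_if_i\prod_{j\ne i}(1-f_j)\le1-\prod_i(1-f_i),\\
 \prod_i(1-f_i)-\prod_i(1-g_i)\le\sum_i(g_i-f_i)\prod_{j\ne i}(1-f_j).
\end{gather*}
The first compares the probabilities that exactly one, and that at least one, of
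several independent events occurs. The second is obtained by changing one factor at a
time.

\begin{proof}[Proof of Theorem~\ref{th2}]
Suppose that $\rho(\ka)>0$. By~\eqref{lin},
$T\rho_\ka\ge S\rho_\ka=-\log(1-\rho_\ka)\ge\rho_\ka$, and the last inequality is
strict where $\rho_\ka>0$. Hence $\|T\|>1$.

Suppose instead that $\rho(\ka)=0$. For $0<h<1$, mark each particle independently with
probability $h$, and let $f(x)=f_h(x)$ be the probability that $\bp(x)$ contains a
marked particle. Then $1-f=(1-h)e^{-Sf}$, so $0<f<1$ and, by~\eqref{lin},
\[
 T_ff\le Sf\le-\log(1-f)\le f/(1-f).
\]
Thus the operator $K_h$ with symmetric kernel $(1-f(x))\ka^f(x,y)(1-f(y))$ satisfies
$K_hf\le f$. We apply Schur's test: for $g\ge0$, the Cauchy--Schwarz inequality gives
$(K_hg)^2\le f\,K_h(g^2/f)$, whence
\[
 \int(K_hg)^2\le\int(g^2/f)\,K_hf\le\int g^2 .
\]
As $h$ decreases to $0$, the function $f_h$ decreases to $\rho_\ka$, which is $0$
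a.e., so the kernel of $K_h$ increases to $\kae$ a.e. By monotone convergence,
$\|T\|\le1$.

Finally, let $\ka$ be irreducible, let $f$ be a non-zero solution of~\eqref{fS}, and
set $g=\rho_\ka\ge f$. The set $A=\{f>0\}$ has positive measure, since otherwise $Sf$
would vanish everywhere. For $x\notin A$ we have $Sf(x)=0$, so $\kae(x,\cdot)=0$ a.e.\
on $A$. By~\eqref{irr}, $f>0$ a.e. Using~\eqref{lin} and the symmetry of $\ka^f$,
\[
 \int f\,(Sg-Sf)\le\int f\,T_f(g-f)=\int(g-f)\,T_ff\le\int(g-f)\,Sf .
\]
As $Sf$ and $Sg$ are integrable, this gives $\int f\,Sg\le\int g\,Sf$, which is
Lemma~2.2 of~\cite{clustering}. We finish as in the proof of Theorem~2.4 there. We
have $Sf=-\log(1-f)$ and $Sg=-\log(1-g)$, and $-\log(1-t)/t$ is strictly increasing on
$(0,1)$. So $f\,Sg\ge g\,Sf$, with strict inequality wherever $0<f<g$. Hence $f=g$
a.e., and then $f=g$ everywhere by~\eqref{fS}.
\end{proof}

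\begin{thebibliography}{99}

\bibitem{AKN} M.~Aizenman, H.~Kesten and C.~M.~Newman,
Uniqueness of the infinite cluster and continuity of connectivity functions for short
and long range percolation, \emph{Comm. Math. Phys.} \textbf{111} (1987), 505--531.

\bibitem{ABS} N.~Alon, I.~Benjamini and A.~Stacey,
Percolation on finite graphs and isoperimetric inequalities,
\emph{Ann. Probab.} \textbf{32} (2004), 1727--1745.

\bibitem{BBCR} B.~Bollob\'as, C.~Borgs, J.~Chayes and O.~Riordan,
Percolation on dense graph sequences, \emph{Ann. Probab.} \textbf{38} (2010),
150--183.

\bibitem{BJR} B.~Bollob\'as, S.~Janson and O.~Riordan,
The phase transition in inhomogeneous random graphs,
\emph{Random Structures Algorithms} \textbf{31} (2007), 3--122.

\bibitem{cutbr} B.~Bollob\'as, S.~Janson and O.~Riordan,
The cut metric, random graphs, and branching processes,
\emph{J. Stat. Phys.} \textbf{140} (2010), 289--335.

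\bibitem{clustering} B.~Bollob\'as, S.~Janson and O.~Riordan,
Sparse random graphs with clustering,
\emph{Random Structures Algorithms} \textbf{38} (2011), 269--323; arXiv:0807.2040.

\bibitem{BCLSV} C.~Borgs, J.~T.~Chayes, L.~Lov\'asz, V.~T.~S\'os and K.~Vesztergombi,
Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and
testing, \emph{Adv. Math.} \textbf{219} (2008), 1801--1851.

\bibitem{BK} R.~M.~Burton and M.~Keane,
Density and uniqueness in percolation, \emph{Comm. Math. Phys.} \textbf{121} (1989),
501--505.

\bibitem{Cerf} R.~Cerf, $\theta(p_c,\mathbb Z^d)=0$?, preprint (2026),
arXiv:2608.23661.

\bibitem{ER} P.~Erd\H os and A.~R\'enyi,
On the evolution of random graphs,
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{5} (1960), 17--61.

\bibitem{Hofstad} R.~van der Hofstad,
The giant in random graphs is almost local, arXiv:2103.11733.

\bibitem{Hutchcroft} T.~Hutchcroft,
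Locality of the critical probability for transitive graphs of exponential growth,
\emph{Ann. Probab.} \textbf{48} (2020), 1352--1371.

\bibitem{Janson} S.~Janson, Connectedness in graph limits, preprint (2008),
arXiv:0802.3795.

\end{thebibliography}

\end{document}
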